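\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\on}{\operatorname}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\bA}{\mathbb A}\newcommand{\bB}{\mathbb B}\newcommand{\bD}{\mathbb D}
\newcommand{\fg}{\mathfrak g}\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}\newcommand{\fz}{\mathfrak z}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}\newcommand{\cS}{\mathcal S}
\newcommand{\IC}{\on{IC}}\newcommand{\Hom}{\on{Hom}}\newcommand{\End}{\on{End}}
\newcommand{\Ind}{\on{Ind}}\newcommand{\Irr}{\on{Irr}}\newcommand{\rk}{\on{rk}}
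\newcommand{\Vn}{V^{\mathrm n}}\newcommand{\ii}{\mathbf i}

\begin{document}
\title[Character sheaves for graded Lie algebras]{Character sheaves for graded Lie algebras: Hecke algebras and spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify all character sheaves on a cyclically graded reductive Lie algebra in terms of bi-orbital sheaves on Levi subalgebras and simple modules of Hecke algebras. For spin groups we compute these algebras for every finite order automorphism that descends to the orthogonal group. This extends Xue's classification for involutions.
\end{abstract}
\maketitle

\section{Introduction}

Xue \cite{X1} classified the character sheaves for the symmetric pairs of spin groups, continuing the work of \cite{CVX,VX1} on classical involutions. In this paper we pass from involutions to automorphisms of any finite order. The main step is a classification that holds for all reductive groups.

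Let $G$ be a connected complex reductive group, $\theta$ an automorphism with $\theta^m=1$, $\fg=\bigoplus_{i\in\Z/m}\fg_i$ the resulting grading, and $K$ an open subgroup of $G^\theta$. A \emph{character sheaf} is a simple $K$-equivariant perverse sheaf on $\fg_1$ whose Fourier transform has nilpotent support. It is \emph{bi-orbital} if its own support is nilpotent. It is \emph{cuspidal} if no shift of it is a summand of a proper parabolic induction of a character sheaf.

A \emph{datum} is a pair $(M,B)$, where $M$ is the centraliser of a semisimple element of $\fg_1$ and $B$ is a $(K\cap M)$-equivariant bi-orbital sheaf on $[\fm,\fm]_1$. Let $\fa$ be the degree one part of the centre of $\fm$. The points of $\fa$ with centraliser $M$ form the complement $\fa^\circ$ of finitely many hyperplanes $H$. Let $W_B$ be the stabiliser of $B$ in $N_K(\fa)/Z_K(\fa)$, and let $e_H$ be the order of the subgroup of $W_B$ fixing $H$ pointwise. The datum determines a twisted group algebra $\C_B[\mathrm{Br}_B]$ of $\mathrm{Br}_B=\pi_1(\fa^\circ/W_B)$. Each finite-dimensional module $\cL$ of this algebra gives a perverse sheaf $\IC(M,B,\cL)$ supported on the closure of $K(\fa^\circ+\on{supp}B)$; see \S\ref{ss-slice}.

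\begin{theorem}\label{thm-general}
For every datum there is a quotient $\cH_{M,B}$ of $\C_B[\mathrm{Br}_B]$, of dimension $|W_B|$, such that $(M,B,\cL)\mapsto\IC(M,B,\cL)$ is a bijection
\[
\bigsqcup_{(M,B)/K}\Irr\cH_{M,B}\ \longrightarrow\ \on{Char}_K(\fg_1).
\]
The algebra $\cH_{M,B}$ is the largest finite-dimensional quotient in which the relations $R_H(T_H)=0$ hold. Here $T_H$ is the braid generator at $H$, and $R_H$ is a polynomial of degree $e_H$ determined by $(Z_G(H),M,B)$.
\end{theorem}

Liu, Tsai, Vilonen and Xue \cite{LTVX} showed that the \emph{cuspidal} character sheaves are indexed by simple modules of endomorphism rings of nearby cycle sheaves. The gradings that carry them, and their supports, were found in \cite{LVX}. These rings have been computed for stable gradings \cite{VX2,X3} and for gradings of special linear, symplectic and orthogonal groups \cite{VX3,X2}, by the method of \cite{GVX} and with $b$-functions. For $m>2$, non-cuspidal sheaves are studied in \cite{X2} for inner gradings of $SL_n$ and for gradings of type II. Theorem \ref{thm-general} treats all character sheaves and all gradings, and Proposition \ref{prop-ind} reduces all the $R_H$ to the cuspidal case.

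Now let $G=Spin(V)$, let $\epsilon$ generate the kernel of $G\to SO(V)$, and let $\theta$ be conjugation by $g\in O(V)$. We call a sheaf \emph{genuine} if $\epsilon$ acts on it by $-1$. Genuine cuspidal sheaves need not have full support, and to our knowledge their Hecke algebras were known only for involutions and stable gradings. By \cite{LTVX,LVX}, cuspidal sheaves with non-nilpotent support occur only when $m=2l$ and $g^m=1$. In that case let $d_i$ be the dimension of the $e^{2\pi\ii i/m}$-eigenspace of $g$, and put
\[
\delta_i=d_{i-1}-d_i\quad(1\le i\le l),\qquad
r(V)=\dim\fg_1-\dim\fg_0=\frac{d_0+d_l}2-\frac12\sum_{i=1}^l\delta_i^2,
\]
\[
a(V)=\#\{i\in[1,l]\mid l-i+\delta_i\text{ is even}\}.
\]
Let $\eta(V)=2^s$, where $s$ of the two numbers $d_0,d_l$ are even and nonzero. Let $\cH_r^{a,b}$ be the quotient of the group algebra of the braid group of type $B_r$ by
\[
(T_0-1)^a(T_0+1)^b=0,\qquad (T_i-1)^2=0\quad(1\le i<r).
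\]
This is a Hecke algebra of $G(a+b,1,r)$. For $r=0$ it is $\C$.

\begin{theorem}\label{thm-cusp}
Let $m=2l$ and $g^m=1$. Genuine cuspidal character sheaves exist if and only if $r=r(V)\ge0$ and
\begin{equation}\label{eq-dom}
1\ge d_0-d_2\ge d_1-d_3\ge\dots\ge d_{l-2}-d_l\ge-1 .
\end{equation}
In that case there are exactly $\eta(V)$ of them for each simple module of $\cH_r^{a,l-a}$, where $a=a(V)$, and there are no others. Their number is the coefficient of $x^r$ in
\[
\eta(V)\prod_{s\ge1}\frac{(1-x^{(l+2)s})(1-x^{(l+2)s-a-1})(1-x^{(l+2)s-(l-a)-1})}{(1-x^s)(1-x^{2s-1})}.
\]
\end{theorem}

For $l=1$ condition \eqref{eq-dom} is empty and the algebra is the Hecke algebra of $S_r$ at $-1$, so we recover \cite[Theorem 1.1(ii)]{X1}. The existence criterion is a form of the classification in \cite{LVX}; the determination of the sheaves is the new part. Theorems \ref{thm-gen} and \ref{thm-triv} describe all character sheaves for either action of $\epsilon$, and extend \cite[\S4]{X1} to all $m$.

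Two things are not done here. The bi-orbital sheaves serve as labels: they are studied in \cite{Liu} through affine Hecke algebras at roots of unity, but we do not list the non-cuspidal ones by orbits, as \cite{X1} does for $m=2$. We also do not compute the $R_H$ for exceptional groups or triality.

The proof of Theorem \ref{thm-general} adapts ideas from rational Cherednik algebras: the KZ functor \cite{GGOR}, the eigenvector functors of \cite{BE}, and the extension across codimension two in \cite{Lo}. Scalar radial parts for polar representations are studied in \cite{BLNS}; we use matrix-valued ones along each stratum.

Section \ref{s-pre} collects the geometry we need. Section \ref{s-hecke} proves Theorem \ref{thm-general}. Section \ref{s-near} computes the new rank one relation for spin groups. The classification for spin groups is stated in Section \ref{s-cs} and proved in Section \ref{s-proof}.

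\section{Preliminaries and notations}\label{s-pre}

We write $\cN_{\pm1}$ for the nilpotent cones of $\fg_{\pm1}$, and $\cP(k)$, $\cP_2(k)$ for the sets of partitions and bipartitions of $k$. Put $A=\C[\fg_1]^K$. Let $Z=\C[\fg_{-1}]^K$, regarded as constant coefficient differential operators on $\fg_1$. We identify regular holonomic $D$-modules with perverse sheaves.

An equivariant coherent $D$-module is \emph{anti-orbital} if the augmentation ideal $Z_+$ acts locally nilpotently on it. Such modules are regular holonomic and monodromic, and the simple ones are the character sheaves. A monodromic regular holonomic equivariant module is anti-orbital if and only if its characteristic variety lies in $\fg_1\times\cN_{-1}$ (see \cite{Br,LTVX}).

A commuting pair in $\cN_1\times\cN_{-1}$ lies in the nilradical of a $\theta$-stable parabolic subalgebra, so a cocharacter of $K$ contracts it to $0$. Hence
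\begin{equation}\label{eq-fin}
\C[\{(x,y)\in\fg_1\times\fg_{-1}\mid[x,y]=0\}]^K\text{ is a finite $A\otimes Z$-module.}
\end{equation}

\subsection{Slices}\label{ss-slice}
Let $M$ be as in the introduction. Write $\fm=\fz\oplus\fm'$ with $\fz$ the centre, so that $\fa=\fz_1$ and $\fa^*=\fz_{-1}$. Let $\cN'$ be the nilpotent cone of $\fm'_1$. Put $K_M=K\cap M$ and $N_M=N_K(\fa)$. The finite group $N_M/K_M$ acts freely on $\fa^\circ$. Let $Y$ be the image of $\fa$ in $\on{Spec}A$. Let $\Delta\in A$ be the coefficient of $t^{\dim\fm}$ in $\det(t-\on{ad}x)$; on $\fa$ it vanishes exactly outside $\fa^\circ$.

Let $S\subset\fm_1$ be the open set where $\on{ad}x$ is invertible on $\fg/\fm$. By Luna's slice theorem, $K\times^{N_M}S\to\fg_1$ is \'etale and identifies $K\times^{N_M}(\fa^\circ\times\cN')$ with the part of $\{\Delta\ne0\}$ lying over $Y$. We get an equivalence $F\mapsto F_M$ from $K$-equivariant $D$-modules on $\{\Delta\neq0\}$ supported over $Y$ to $N_M$-equivariant $D$-modules on $\fa^\circ\times\fm'_1$ supported on $\fa^\circ\times\cN'$. It preserves nilpotency of characteristic varieties, and $(E\otimes F)^K=(E\otimes F_M)^{N_M}$ for every finite-dimensional $K$-module $E$.

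Let $(M,B)$ be a datum and $N_B\subset N_M$ the stabiliser of $B$. Pairs consisting of $n\in N_B$ and an isomorphism $n^*B\cong B$, taken modulo $K_M$, form a central extension of $W_B$ by $\C^*$. A \emph{twisted} $D$-module $\cL$ on $\fa^\circ$ is one equivariant for this extension, with $\C^*$ acting by inverse scalars. Twisted local systems are the finite-dimensional modules of a twisted group algebra $\C_B[\mathrm{Br}_B]$. Define $J(\cL)$ by
\[
J(\cL)_M=\Ind_{N_B}^{N_M}(\cL\boxtimes B).
\]
Since $B$ is simple, $J$ is fully faithful, and every equivariant submodule of $J(\cL)$ on $\{\Delta\ne0\}$ is of the form $J(\cL')$. For a connection $\cL$, let $\IC(M,B,\cL)=\IC(\cL)$ be the minimal extension of $J(\cL)$ to $\fg_1$.

\begin{lemma}\label{lem-form}
Every character sheaf is $\IC(M,B,\cL)$ for a triple with $\cL$ irreducible, which is unique up to $K$-conjugacy.
\end{lemma}
\begin{proof}
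Let $F$ be a character sheaf. Choose $M$ so that the generic point of the image of $\on{supp}F$ in $\on{Spec}A$ lies in the image of $\fa^\circ$. The covectors in the characteristic variety of $F_M$ are nilpotent, so they vanish on $\fa$. Thus $F_M$ is smooth along the strata $\fa^\circ\times\cO$, for nilpotent orbits $\cO\subset\cN'$. Its simple $K_M$-equivariant summands are therefore external products $\cL'\boxtimes B$. Each such $B$ has nilpotent support and nilpotent characteristic variety, so it is bi-orbital. Clifford theory for $K_M\subset N_M$ finishes the proof.
\end{proof}

This subsection and Section \ref{s-hecke} apply equally to $G=O(V)$ and to the centralisers in it. One replaces $\fz$ by $\fg^M$, $\fm'$ by its orthogonal complement, and the adjoint representation by $\fg\oplus V$ in the definitions of $\Delta$ and $S$.

\subsection{Cuspidal sheaves}
We use the following results, for $G$ semisimple and $K$ connected. An element of $\fg_1$ is \emph{distinguished} if its stabiliser in $K$ contains no nontrivial torus.
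\begin{enumerate}
\item[(C1)] (\cite[Theorems A and B]{LTVX}; see \cite[\S2.2]{LVX}.) A cuspidal character sheaf is bi-orbital if and only if $\dim\fg_1=\dim\fg_0$. It is then the clean extension of a local system on a distinguished orbit. A character sheaf $\IC(M,B,\cL)$ is cuspidal if and only if $B$ is cuspidal and $\fz_0=0$.
\item[(C2)] (\cite[Theorem B and the adjunction formula]{LTVX}.) Suppose that $B$ is cuspidal and $\fz_0=0$. Let $\mathrm c$ be the orbit of $a+n$, where $a\in\fa^\circ$ and $n$ is generic in $\on{supp}B$, and let $\chi$ be the local system on $\mathrm c$ given by $B$. Let $P=\lim_{t\to0}\IC(t\mathrm c,\chi)$ be the nearby cycle sheaf. Let $\dag$ be the composite of Verdier duality, Fourier transform and the identification of $\fg_{-1}$ with $\fg_1$ fixed in \cite{LTVX}. Then $P^\dag$ is the IC sheaf of a local system on $K(\fa^\circ+n)$. For simple equivariant $F$ on $\cN_1$ we have $\Hom(P,F[j])=0$ for $j\ne0$, and
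\[
\dim\Hom(P,F)=\dim\Hom(F^\dag,\IC(\chi)[\dim\fa]).
\]
\item[(C3)] (\cite{Liu,L2}; see \cite[\S2.3]{LVX}.) Let $\IC(\cO,\cE)$ be cuspidal and bi-orbital, and let $(x,h,f)$ be a graded $\mathfrak{sl}_2$-triple with $x\in\cO$. Put $\mathfrak l=\bigoplus_{n\in\Z}\{y\in\fg_n\mid[h,y]=2ny\}$. Then $\mathfrak l$ is semisimple, and on $\cO\cap\mathfrak l_1$ the local system $\cE$ is the restriction of a cuspidal local system of \cite{L1} on the orbit of $x$ in $\mathfrak l$.
\end{enumerate}

Every bi-orbital sheaf $B$ is, up to shift, a summand of the parabolic induction of a cuspidal bi-orbital sheaf (cf.\ \cite{Liu}). We call the latter a \emph{cuspidal support} of $B$. Indeed, a split map $B\to\Ind F$ factors through $B\to\Ind\on{Res}B$, so this map also splits. The complex $\on{Res}B$ is a sum of shifts of bi-orbital sheaves \cite[\S1]{LTVX}, and we can repeat the argument.

\subsection{Nilpotent orbits and component groups}
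Let $G=Spin(V)$ and let $\theta$ be conjugation by $g\in O(V)$ with $g^m=\pm1$. Write $V=\bigoplus V_i$ for the eigenspace decomposition and $d_i=\dim V_i$. There are three types. In type I, $m=2l$ and $g^m=1$. In type II, $m$ is even and $g^m=-1$, so the degrees $i$ are half-integers. In type III, $m$ is odd and we arrange $g^m=1$. Put $m'=\on{lcm}(2,m)$, and let $\mathbf 1$ be the dimension vector $(1,\dots,1)$.

Let $\widehat K(V)\subset Pin(V)$ be the preimage of $O(V)^\theta$, and let $K=K(V)$ be the preimage of its identity component. For $\dim V\le1$ we read $K=\{1,\epsilon\}$. Determinants identify $\Gamma=\widehat K/K$ with a sum of copies of $\Z/2$, one for each degree $i=-i$ with $d_i\ne0$. We call the image in $\Gamma$ of an element its \emph{parity}. Let $\Sigma(V)\subset\Gamma$ be spanned by the copies with $d_i$ odd. Put $\eta(V)=|\Gamma:\Sigma(V)|$, which agrees with the introduction.

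Nilpotent $O(V)^\theta$-orbits are classified by their graded Jordan blocks, or \emph{segments}. A self-dual segment of odd length has its centre in a degree $c=-c$. It has odd dimension in degree $c$, and even dimension in the other self-dual degree if there is one.

\begin{lemma}\label{lem-comp}
A nilpotent orbit carries a genuine local system if and only if each of its odd segments is self-dual and occurs once. Over such an $O(V)^\theta$-orbit, $\Gamma$ permutes transitively the pairs consisting of a $K$-orbit and a genuine irreducible local system on it. The stabiliser is $\Sigma(V)$.
\end{lemma}
\begin{proof}
We argue as in \cite[\S14.3]{L1} and \cite[\S2]{X1}. The reductive centraliser in $O(V)^\theta$ is a product of orthogonal groups for the odd self-dual segments, symplectic groups for the even self-dual segments, and general linear groups for the other pairs. The basic cocharacter of $SO_2$ or $GL_1$ attached to segments of length $\lambda$ lifts to $Spin(V)$ if and only if $\lambda$ is even. This proves the first claim.

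For an odd segment $s$, let $x_s\in Pin(V)$ lift the map that is $-1$ on $s$ and $1$ on its complement. These elements anticommute. The component group in $K$ is generated by $\epsilon$ and the $x_sx_t$ with $s,t$ of the same centre. The number $n_c$ of odd segments with centre $c$ is congruent to $d_c$ modulo $2$. If $n_c$ is odd, the corresponding factor has one genuine irreducible representation. If $n_c$ is even and positive, it has two, exchanged by any $x_s$ of centre $c$. If $n_c=0<d_c$, the copy of $\Z/2$ at $c$ moves the $K$-orbit.
\end{proof}

\subsection{Distinguished orbits in type I}\label{ss-dist}
For $1\le i\le l$ and $j\ge0$ define self-dual segments by
\[
\begin{aligned}
S_i^+(j)&:\ \text{length }2i-1+2lj,&&\text{centre }jl,\\
S_i^-(j)&:\ \text{length }2(l-i)+1+2lj,&&\text{centre }(j+1)l.
\end{aligned}
\]
Each odd self-dual segment occurs once in this list. The segment $S_i^\pm(j)$ contributes $\pm1$ to $\delta_i$, nothing to the other $\delta$'s, and $2j+1$ to $d_0+d_l$. A distinguished nilpotent $O(V)^\theta$-orbit is a set of distinct such segments, that is, a family of finite sets $J_i^\pm\subset\Z_{\geq0}$. It satisfies
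\[
r(V)=\sum_i\Big(\sum_{j\in J_i^+}(j+\tfrac12)+\sum_{j\in J_i^-}(j+\tfrac12)-\tfrac12(|J_i^+|-|J_i^-|)^2\Big).
\]
The $i$-th summand is an integer at least $|J_i^+||J_i^-|$. So $r(V)\ge0$, and for given $\delta$ we can list the cases $r(V)\le1$.
\begin{itemize}
\item If $r(V)=0$ there is one such orbit $\cO_\delta$. It consists of the $S_i^{\on{sgn}\delta_i}(j)$ with $j<|\delta_i|$.
\item If $r(V)=1$ there are $l$ such orbits $\cO_{\delta,i}$. If $\delta_i\ne0$, we get $\cO_{\delta,i}$ from $\cO_\delta$ by replacing $j=|\delta_i|-1$ by $j=|\delta_i|$ in the $i$-th family. If $\delta_i=0$, we add $S_i^+(0)$ and $S_i^-(0)$.
\end{itemize}

\begin{lemma}\label{lem-bi}
Genuine cuspidal bi-orbital sheaves exist in type I if and only if $r(V)=0$ and \eqref{eq-dom} holds. They are then the $\eta(V)$ genuine IC sheaves on $\cO_\delta$.
\end{lemma}
\begin{proof}
The case $\dim V\le2$ is immediate. For $l\ge2$, condition \eqref{eq-dom} says
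\[
\delta_1+\delta_2\le1,\qquad\delta_i\ge\delta_{i+2},\qquad\delta_{l-1}+\delta_l\ge-1 .
\]

Suppose such a sheaf exists. By (C1), $r(V)=0$ and the orbit is $\cO_\delta$. The algebra $\mathfrak l$ of (C3) is the product of the orthogonal algebras of the sums of the segments with centre $0$ and with centre $l$. By \cite[\S14]{L1}, the lengths at each centre are $1,5,9,\dots$ or $3,7,11,\dots$, or there are none. So shortening by $4$ a segment of length greater than $4$ gives another segment of $\cO_\delta$.

Shortening sends $S_{i+2}^+(j)$ to $S_i^+(j)$ and $S_i^-(j)$ to $S_{i+2}^-(j)$. This gives $\delta_i\ge\delta_{i+2}$. For $j\ge1$ it sends $S_1^+(j)$ to $S_2^-(j-1)$ and $S_2^+(j)$ to $S_1^-(j-1)$. Also, $S_1^+(0)$ and $S_2^+(0)$ do not both occur. Hence $\delta_1+\delta_2\le1$. The last inequality follows by shifting degrees by $l$.

Conversely, assume $r(V)=0$ and \eqref{eq-dom}. Suppose that an orbit as in Lemma \ref{lem-comp} has even segments, of total dimension vector $\beta\ne0$. Then
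\[
r(d-\beta)=\Big(\sum_i\delta_i\,\delta_i(\beta)-\frac{\beta_0+\beta_l}2\Big)-\frac12\sum_i\delta_i(\beta)^2 .
\]
The bracket is linear in $\beta$, and $\beta$ is a sum of vectors of dual pairs of segments of length two. For $l\ge2$ its values on these vectors are $\delta_1+\delta_2-1$, $\delta_{i+2}-\delta_i$ and $-1-\delta_{l-1}-\delta_l$, which are all at most $0$. For constant $\beta$, and in particular for $l=1$, it equals $-\beta_0$. Hence $r(d-\beta)<0$. This is impossible, because the odd segments form a distinguished orbit.

Thus $\cO_\delta$ is the only orbit with genuine local systems, and likewise in $\fg_{-1}$. A genuine local system on a nilpotent orbit in the Levi factor of a proper $\theta$-stable parabolic would produce an orbit as in Lemma \ref{lem-comp} with even segments. So all $\eta(V)$ genuine character sheaves are cuspidal. They are bi-orbital by (C1).
\end{proof}

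\subsection{The data for spin groups}\label{ss-data}
Let $(M,B)$ be a datum, $a\in\fa^\circ$ and $\Vn=\ker a$. The nonzero eigenvalues of $a$ fall into orbits of the $m'$-th roots of unity. Each orbit gives a graded orthogonal summand of $V$, called a \emph{block}, and a coordinate on $\fa$. Let $U$ be one eigenspace in a block. Up to covering, the block contributes to $(K_M,\fm_1)$ the factor $(O(U),S^2U)$, $(Sp(U),\Lambda^2U)$ or $(GL(U),\mathfrak{gl}(U))$, in type I, II or III respectively. The traceless part of this factor must carry a bi-orbital sheaf.
\begin{itemize}
\item In type I this forces $\dim U\le2$ by \cite{CVX}. If $\dim U=1$ we call the block \emph{thin}; it has dimension vector $\mathbf 1$. If $\dim U=2$, the $SO(U)$-equivariant bi-orbital sheaves are the constant sheaves on the two nilpotent lines.
\item In type II all character sheaves on this factor have full support \cite{G,H}, so $\dim U=2$.
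\item In type III the scalar $e^{2\pi\ii/\dim U}\in SL(U)$ lifts to $\epsilon$ times an element of the connected centre of $M$. By \cite{L1} it must act by a root of unity of order $\dim U$. So $\dim U=2$ and the sheaf is the cuspidal one if $B$ is genuine, and $\dim U=1$ otherwise.
\end{itemize}
We call the other blocks \emph{hyperbolic}. Each is a sum $X\oplus X^*$ of $a$-stable graded isotropic subspaces. Here $X$ has dimension vector $\mathbf 1$, except in the genuine case of type III, where it has dimension vector $2\cdot\mathbf 1$. Let $L$ be the Levi subgroup with a factor $GL(X_j)$ for each hyperbolic block. For suitable $X_j$, the sheaf $B$ is a summand of an induction from $M\cap L$. In type I, the choice of $X_j$ is the choice of a nilpotent line.

The remaining factor of $B$ is a bi-orbital sheaf $B_0$ on $\mathfrak{so}(\Vn)_1$. A cuspidal support of $B_0$ lives on a product of general linear algebras and an algebra $\mathfrak{so}(V^{\mathrm c})$. In the genuine case of type I we put $a(B_0)=a(V^{\mathrm c})$.

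\section{Hecke algebras}\label{s-hecke}

In this section $G$ is arbitrary. Fix a datum $(M,B)$. Let $\cC$ be the category of twisted local systems $\cL$ for which $\IC(\cL)$ is anti-orbital. Theorem \ref{thm-general} follows from Lemma \ref{lem-form} and Propositions \ref{prop-dim} and \ref{prop-codim}.

\subsection{The dimension}
\begin{proposition}\label{prop-dim}
The category $\cC$ consists of the finite-dimensional modules of a quotient $\cH_{M,B}$ of $\C_B[\mathrm{Br}_B]$, and $\dim\cH_{M,B}=|W_B|$.
\end{proposition}
\begin{proof}
\emph{Step 1: radial parts.} The characteristic variety of $B$ consists of commuting nilpotent pairs. By \eqref{eq-fin} for $M$, the space $U=(E\otimes B)^{K_M}$ is finite-dimensional for each finite-dimensional $K$-module $E$. Choose $E$ with $u=\dim U>0$. Put
\[
\Phi(F)=(E\otimes F)^K,\quad \bA=(\End E\otimes D(\fg_1))^K,\quad \bD=(D(\fa^\circ)\otimes\End U)^{W_B}.
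\]
The functor $\Phi$ is exact and takes values in $\bA$-modules. If $F'\subset F$ is generated by the coefficients of $v\in\Phi(F)$, then $\Phi(F')=\bA v$, since $K$ is reductive.

As $W_B$ acts freely on $\fa^\circ$, the algebra $\bD$ is simple, and
\[
\cL\mapsto\Phi(J(\cL))=(\cL\otimes U)^{W_B}
\]
is an equivalence from twisted $D$-modules to $\bD$-modules. The algebra $\bA$ acts naturally on these spaces, so it acts through a homomorphism $\on{rad}:\bA\to\bD$. Let $\bB$ be its image. Apply the previous paragraph to $v=1\in\bD$. Since submodules of $J(\cL)$ have the form $J(\cL')$, we obtain $\bB[\Delta^{-1}]=\bD$.

Elements of $A$ act through $\C[\fa]\otimes\C[\fm_1']^{K_M}$. So $U$ has a $W_B$-stable filtration on whose graded pieces each $f\in A$ acts by $f|_\fa$.

Let $p\in Z$ be homogeneous of degree $n$. Its Harish-Chandra radial part on $S$ is an $\End E$-valued operator of order at most $n$ with principal symbol $p|_{\fm_{-1}}$. Derivatives along $\fm'_1$ act $\C[\fa^\circ]$-linearly. Therefore $\on{rad}(p)$ has order at most $n$, with principal symbol $p|_{\fa^*}\cdot\on{id}_U$.

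\emph{Step 2: a bimodule rank.} Choose graded polynomial subalgebras $A_0\subset A$ and $Z_0\subset Z$ that restrict to Noether normalisations of $\C[\fa]$ and $\C[\fa^*]$. Let $d_A$ and $d_Z$ be the products of the degrees of their generators. Then $\on{rad}(A)$ is finite over $A_0$. The fibre of $\bD$ at a point of $\fa^\circ/W_B$ is a faithful right $\bD$-module, and it is finite over $Z_0$ by the symbol formula. So $\on{rad}(Z)$ is finite over $Z_0$.

The Euler field $\mathrm{eu}$ grades $\bB$ by commutators. Apply \eqref{eq-fin} to the associated graded of $\bB$ for the Bernstein filtration. We get
\begin{equation}\label{eq-tri}
\bB=\sum_iA\,b_i\,Z
\end{equation}
for finitely many homogeneous $b_i$. Thus $\bB$ is a finite $A_0\otimes Z_0$-module, with $A_0$ acting on the left and $Z_0$ on the right.

After tensoring with $\on{Frac}A_0$, the modules $\bB$ and $\bD$ agree. For the order filtration, $\on{gr}\bD=(\C[\fa^\circ\times\fa^*]\otimes\End U)^{W_B}$. By Step 1,
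\begin{equation}\label{eq-rank}
\rk_{A_0\otimes Z_0}\bB=d_Ad_Zu^2/|W_B|.
\end{equation}

\emph{Step 3: a category $\mathsf O$.} Let $\mathsf O$ be the category of finitely generated $\bB$-modules on which $Z_+$ acts locally nilpotently. By \eqref{eq-tri}, such a module is finite over $A_0$, and $\mathrm{eu}$ acts locally finitely on it. So it is graded by finite-dimensional generalised eigenspaces, with degrees bounded below.

A simple object is determined by its lowest piece. This piece is a simple module over $\bB_0/(\bB_0\cap\bB\bB_{<0})$, which is finite-dimensional by \eqref{eq-tri}. Hence $\mathsf O$ has finitely many simple objects, and all its objects have finite length.

For $F\in\mathsf O$ write $F[\Delta^{-1}]=(\cL_F\otimes U)^{W_B}$. Then $\cL_F$ is a connection, and
\begin{equation}\label{eq-rkF}
\rk_{A_0}F=d_A\,u\,\rk\cL_F/|W_B|.
\end{equation}
The vectors of $J(\cL_F)$ killed by a power of $Z_+$ form a $D(\fg_1)$-submodule. Its image under $\Phi$ contains the image of $F$, so its localisation is $J(\cL_F)$. It therefore contains $\IC(\cL_F)$. Hence $\IC(\cL_F)$ is anti-orbital, so $\cL_F$ is regular and lies in $\cC$.

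Conversely, if $\cL\in\cC$ then $\Phi(\IC(\cL))\in\mathsf O$. So $\cC$ consists of the $\cL_F$. It is closed under subquotients and finite sums.

\emph{Step 4: a projective object.} Let $F^\vee$ be the graded dual of $F\in\mathsf O$, a right $\bB$-module. If $F$ is simple, then $F^\vee$ is generated by a vector killed by $A_+$, so it is finite over $Z_0$ by \eqref{eq-tri}. The same then holds for every $F$. The modules $F$ and $F^\vee$ have the same graded dimensions, so comparing their growth gives
\begin{equation}\label{eq-dual}
d_Z^{-1}\rk_{Z_0}F^\vee=d_A^{-1}\rk_{A_0}F .
\end{equation}

Choose a general maximal ideal $\mathfrak n\subset Z_0$. Then $F^\vee$ is locally free at $\mathfrak n$ for all simple $F$, hence for all $F$. Moreover, the $A_0$-rank of $Q'=\bB/\bB\mathfrak n$ is given by \eqref{eq-rank}.

The $A_+$-adic completion $\widehat{Q'}$ is a $\bB$-module, because $A$ acts ad-nilpotently on $\bB$. The real parts of the eigenvalues of $\mathrm{eu}$ on $A_+^jQ'/A_+^{j+1}Q'$ tend to infinity with $j$. So the $\mathrm{eu}$-finite vectors of $\widehat{Q'}$ form an object $Q\in\mathsf O$ with completion $\widehat{Q'}$. In particular $\rk_{A_0}Q=\rk_{A_0}Q'$, and \eqref{eq-rkF} gives $\rk\cL_Q=d_Zu$.

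The completion $\widehat F$ of $F\in\mathsf O$ is the full dual of $F^\vee$. Thus
\[
\Hom_\bB(Q,F)=\Hom_\bB(Q',\widehat F)=(F^\vee/F^\vee\mathfrak n)^* .
\]
This functor is exact. By \eqref{eq-rkF} and \eqref{eq-dual}, its dimension is $c\cdot\rk\cL_F$, where $c=d_Zu/|W_B|$.

\emph{Step 5: conclusion.} The object $Q$ is projective and has no nonzero maps to $\Delta$-torsion objects. Therefore $\Hom(\cL_Q,\cL_F)=\Hom_\bB(Q,F)$, and
\[
\dim\Hom(\cL_Q,\cL)=c\cdot\rk\cL\qquad(\cL\in\cC).
\]
So $\cL_Q$ is a projective generator of $\cC$. Let $\cH_{M,B}$ be the image of $\C_B[\mathrm{Br}_B]$ in the endomorphisms of a fibre of $\cL_Q$. Since $\cC$ is closed under sums and subquotients, it is the category of finite-dimensional $\cH_{M,B}$-modules.

The projective cover of a simple module $\cL$ occurs $c\cdot\rk\cL$ times in $\cL_Q$, and $\rk\cL$ times in $\cH_{M,B}$. Hence $\dim\cH_{M,B}=\rk\cL_Q/c=|W_B|$.
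\end{proof}

\subsection{The relations}
Let $H$ be one of the hyperplanes and $G_H=Z_G(H)$. Then $(M,B)$ is also a datum for $(G_H,K\cap G_H)$. Its open set is $\fa\smallsetminus H$, and its group is cyclic of order $e_H$. By Proposition \ref{prop-dim} its algebra is $\C[T_H]/(R_H)$ with $\deg R_H=e_H$. Here $T_H$ lifts the generator of the fundamental group and is defined up to a scalar. A path to a general point of $H$ lets us regard $T_H$ as an element of $\C_B[\mathrm{Br}_B]$.

\begin{proposition}\label{prop-codim}
A twisted local system $\cL$ lies in $\cC$ if and only if $R_H(T_H)=0$ on $\cL$ for every $H$.
\end{proposition}
\begin{proof}
Let $b\in H$ lie on no other hyperplane. Let $\cL_H$ be the twisted local system on $\fa\smallsetminus H$ that agrees with $\cL$ near $b$. The sheaf $\IC(\cL_H)$ for $G_H$ is monodromic and invariant under translation by $H$. So its characteristic variety is nilpotent over a neighbourhood of the image of $b$ if and only if it is nilpotent everywhere. This means $R_H(T_H)=0$.

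Now apply the slice theorem at $b$. Over a small neighbourhood of the image of $b$ in $\on{Spec}A$, the sheaf $\IC(\cL)$ is a direct sum of sheaves corresponding to such $\IC(\cL_{H'})$. There is one for each $W_B$-orbit in $\fa\cap Kb$. So the relations hold if and only if the characteristic variety of $\IC(\cL)$ is nilpotent away from the image in $Y$ of the pairwise intersections of hyperplanes. This proves necessity.

Assume the relations, and put $F=\Phi(\IC(\cL))$. This is a torsion-free $A_0$-module. Let $f\in A_0$ vanish on the pairwise intersections, and choose an equivariant good filtration of $\IC(\cL)$. By \eqref{eq-fin}, $\on{gr}F$ is finite over $A\otimes Z$. After inverting $f$, it is killed by a power of $Z_+$. So $F[1/f]$ is finite over $A_0[1/f]$.

Thus $F$ is torsion-free and coherent outside codimension two. It therefore lies in the reflexive hull of a finite submodule, and is finite over $A_0$. The Euler field acts locally finitely on $F$, since $\IC(\cL)$ is monodromic. So the degrees of $F$ are bounded below and $F\in\mathsf O$. By Step 3, $\cL\in\cC$.
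\end{proof}

\subsection{Parabolic induction}
Assume $G=G_H$, and write $e=e_H$. Let $L$ be the centraliser of a cocharacter of $K_M$, and let $P\supset L$ be the associated parabolic subgroup. Let $(M_1,B_1)$ be a datum for $L$, with $M_1=M\cap L$ and with the same space $\fa$. Suppose that a shift of $B$ is a summand of the induction $\Ind^MB_1$. Let $R_1$, of degree $e_1$, be the polynomial of $(L,M_1,B_1)$; if $L=M_1$, take $R_1=T-1$. Put $d=\gcd(e,e_1)$.

\begin{proposition}\label{prop-ind}
After rescaling the variables, there is a polynomial $R$ with
\[
R_H(T)=R(T^{e/d}),\qquad R_1(T)=R(T^{e_1/d}).
\]
The rescaling respects every monodromy operator lifted by an element of $N_M\cap L$ that centralises $K_M$ and $\fm_1'$. In particular, if $L=M_1$, the relation says that the monodromy around $H$ is trivial.
\end{proposition}
\begin{proof}
Let $\cL_1=\C[T_1]/(R_1)$. The perverse cohomology sheaves of $\Ind_P^G\IC(\cL_1)$ are anti-orbital and supported over $Y$. We restrict this complex to $\fa^\circ\times\fm'_1$.

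If $a+n\in k\mathfrak p$ with $a\in\fa^\circ$ and $n\in\cN'$, then $a\in k\mathfrak p$. The locus of such $k$ in $K/(K\cap P)$ does not depend on $a$. It contains the projective variety $K_M/(K_M\cap P)$, which is open in it by a tangent space computation. The stabiliser of this subvariety in $N_M$ is $K_M(N_M\cap L)$. By base change, the $N_M$-translates of this subvariety give a direct summand
\[
\Ind_{K_MN_{B_1}}^{N_M}(\cL_1\boxtimes\Ind^MB_1)
\]
of the restricted complex.

Take a perverse degree in which $B$ occurs in $\Ind^MB_1$. The group $W_B\cap W_{B_1}$ is cyclic of order $d$. Choose an eigenline for its generator in the multiplicity space of $B$. We find that $\cC$ contains the module induced from the restriction of $\cL_1$ to $\langle T_1^{e_1/d}\rangle$, where $T_1^{e_1/d}$ is identified with a scalar multiple of $T_H^{e/d}$. An element centralising $K_M$ and $\fm'_1$ can be taken to act trivially on $B_1$, on $B$ and on the multiplicity space, so it introduces no scalar.

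Let $R$ be the minimal polynomial of $T_1^{e_1/d}$ on $\cL_1$. Then $R_1(T)$ divides $R(T^{e_1/d})$, so $\deg R\ge d$. The minimal polynomial of $T_H$ on the induced module is $R(T^{e/d})$. It divides $R_H$, so $\deg R\le d$. Both divisibilities are therefore equalities.
\end{proof}

\section{Nearby cycle sheaves}\label{s-near}

In this section $G=Spin(V)$ is of type I.

\subsection{A sign}
Let $\xi\in\fg_0$ act on $V_i$ by $i$ for $|i|<l$, and by $0$ on $V_l$. The element $z=\exp(2\pi\ii\xi/l)$ is central in $\widehat K$ and acts on $\fg_1$ by $e^{2\pi\ii/l}$. Transport along the path $e^{2\pi\ii t/l}x$, $0\le t\le1$, followed by $z^{-1}$, defines a natural automorphism $\mu$ of monodromic equivariant sheaves. Up to inversion, it is preserved by Fourier transform and by duality.

\begin{lemma}\label{lem-sign}
On a genuine local system on a distinguished nilpotent orbit $\cO$, the automorphism $\mu$ is $\on{sg}(\cO)=(-1)^{(N_l-d_l)/2}$. Here $N_l$ is the total length of the segments with centre $l$. Moreover,
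\[
\on{sg}(\cO_{\delta,i})=(-1)^{l-i+\delta_i}\on{sg}(\cO_\delta).
\]
\end{lemma}
\begin{proof}
Let $(x,h,f)$ be a graded triple. Up to inversion, $\mu$ is the action of $\exp(2\pi\ii\nu)$, where $\nu=(h/2-\xi)/l$. The eigenvalues of $\nu$ are integers. So this element is $\epsilon^s$, where $s$ is the sum of the eigenvalues of $\nu$ on the basis vectors of $h$-weight $2j>0$.

On a segment with centre $0$, the eigenvalue is odd exactly when $j\equiv l\pmod{2l}$. On a segment with centre $l$, it is even exactly when $j\equiv0\pmod{2l}$. So a segment of length $\lambda$ and of dimension $n$ in degree $l$ contributes $-n/2$ or $(\lambda-n)/2$ to $s$ modulo $2$, according to its centre. This gives the first formula.

From $\cO_\delta$ to $\cO_{\delta,i}$, the number $d_l$ increases by $1$. If $\delta_i>0$, then $N_l$ changes by $2i-1+2l\delta_i$ for odd $\delta_i$, and by $-(2i-1+2l(\delta_i-1))$ for even $\delta_i$. If $\delta_i\le0$, it changes by $2l(|\delta_i|+1)-2i+1$ for even $\delta_i$, and by $-(2l|\delta_i|-2i+1)$ for odd $\delta_i$. The second formula follows in each case.
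\end{proof}

\subsection{Rank one}
For a thin block $V^{(j)}$, let $\gamma_j,g_j\in Pin(V^{(j)})$ lift $-1$ and $g|_{V^{(j)}}$. Let $z_j$ be the element $z$ of that block. Then $\gamma_j$ is even, of parity $(1,1)$, and $g_j$ is odd, of parity $(0,1)$. They anticommute, and $z_j$ commutes with both.

Suppose that $V=V^{(1)}\oplus\Vn$ and that $B$ is genuine. Let $T_0$ be transport from $a$ to $e^{2\pi\ii/l}a$, followed by $z_1^{-1}$.

\begin{proposition}\label{prop-one}
A twisted local system lies in $\cC$ if and only if
\[
(T_0-1)^{a(B_0)}(T_0+1)^{l-a(B_0)}=0
\]
on it. In particular, $a(B_0)$ does not depend on the choice of cuspidal support.
\end{proposition}
When $l=1$ and $\Vn=0$ the origin is not one of the hyperplanes, and the relation $T_0=1$ expresses this. We exclude this case, so that $G$ is semisimple.

\begin{proof}
\emph{Step 1: reduction.} The elements $z_1$ and $\gamma_1$ centralise $K_M$ and $\fm'_1$. In particular $e=|W_B|$ is $l$ or $2l$. If $e=2l$, then conjugation by $\gamma_1$ fixes the datum and sends $T_H$ to $-T_H$, so $R_H$ is even. In both cases the relation reads $R(T_0)=0$ with $\deg R=l$, and $\cH_{M,B}$ is free of rank $e/l$ over $\C[T_0]/(R)$.

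If $d_0$ and $d_l$ are both odd, then $e=l$. Indeed, $\Sigma(\Vn)=0$ in this case. The constituents of $B$ are the conjugates of $B_0$ under parities $(0,0)$ and $(1,1)$. An element of $N_M$ acting on $\fa$ by $e^{2\pi\ii/m}$ has parity $(1,0)$ or $(0,1)$ on $\Vn$. By Lemma \ref{lem-comp} it does not fix $B$.

By Proposition \ref{prop-ind} we may assume that $B_0$ is cuspidal. Then $B_0$ is clean on $\cO_\delta$, we have $r(V)=1$, and $\mu=\on{sg}(\cO_\delta)T_0$ on $\IC(\cL)$.

\emph{Step 2: a sum of squares.} By (C2), $P^\dag$ is injective among anti-orbital sheaves. It is the IC sheaf of an object of $\cC$ whose socle contains each simple object once. That object is the regular module of $\cH_{M,B}=\C[T_H]/(R_H)$.

To keep track of $\mu$, we form $P$ on $\fg_{-1}$ and apply only duality and Fourier transform. Every genuine cuspidal datum for $\fg_1$ arises in this way. Reversing the grading preserves the $d_i$ and inverts $z$, so we keep the notation of \S\ref{ss-dist} for orbits. Decompose $P=\bigoplus P_v$ according to the eigenvalues $v$ of $\mu$. Then $\dim\End P_v$ is $e/l$ times the multiplicity of the corresponding root of $R$.

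In the Grothendieck group write $[P]=\sum m_{\cO,\cE}[j_!\cE]$, where $j$ is the inclusion of the orbit $\cO$. For $x\in\cO$, let $\cS$ be the graded Slodowy slice at $x$. The contracting action on $\cS$ and cleanness identify the stalk $P_x$, up to shift, with the cohomology of the extension by zero of $\chi$ from $\cS\cap\mathrm c$ to its closure.

Suppose that $\cO$ carries a genuine local system and is not distinguished. Then it has an even segment, so its reductive centraliser has a nontrivial central torus. This torus has no fixed point in $\cS\cap\mathrm c$, because $\mathrm c$ is distinguished. The Lefschetz number on $P_x$ of every finite order element of the reductive centraliser is therefore zero. Hence $m_{\cO,\cE}=0$.

So only orbits inside the $\cO_{\delta,i}$ occur in $[P]$. In particular $v=\pm1$, by Lemma \ref{lem-sign}. Their stabilisers have unipotent identity component. So $\on{RHom}(P_v,j_*\cE)$ has Euler characteristic $m_{\cO,\cE}$ when $\on{sg}(\cO)=v$. We also have $[j_*\cE]=[j_!\cE]$ by \cite{La}; this holds equivariantly because $K$ is connected. The vanishing in (C2) now gives
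\begin{equation}\label{eq-squares}
\dim\End P_v=\sum_{i:\ \on{sg}(\cO_{\delta,i})=v}c_i,\qquad
c_i=\sum_{\cO\subset\cO_{\delta,i}}\sum_\cE m_{\cO,\cE}^2 .
\end{equation}
Summing over $v$, we get $\sum_ic_i=e$.

\emph{Step 3: each $c_i$ is positive.} Let $\widehat{\mathrm c}$ be the $O(V)^\theta$-orbit containing $\mathrm c$. Its elements are the direct sums of a thin block with prescribed eigenvalues and the segments of $\cO_\delta$. Let $x\in\cO_{\delta,i}$. It suffices to show that $\cS\cap\widehat{\mathrm c}$ has nonzero Euler characteristic, since some conjugate of $x$ then has a stalk of nonzero Euler characteristic.

Let $x$ have $n$ segments. The group $(\Z/2)^n$ of sign changes on them acts on $\cS\cap\widehat{\mathrm c}$. On a single segment, the slice is contained in a Kostant slice, whose only nilpotent point is the given one.

Suppose $\delta_i\ne0$. A fixed point $y$ preserves every segment of $x$. Its thin block is indecomposable, so it lies in one of them, and $y=x$ on the others. The others must then be segments of $\cO_\delta$. So the thin block lies in the lengthened segment. On that segment, the Kostant slice has exactly one point with the required characteristic polynomial. By uniqueness this point has the required degree. It is regular, so it has the required Jordan type. Hence there is one fixed point, and the Euler characteristic is odd.

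Suppose $\delta_i=0$. Then points $y\in\widehat{\mathrm c}$ have $n-1$ indecomposable summands. If the stabiliser of $y$ has index at most two, it has at least $n-1$ distinct eigenspaces on $V$. These must be the summands of $y$, and exactly one of them is a sum of two segments of $x$. That one has even dimension, so it is the thin block. As before, it is $S_i^+(0)\oplus S_i^-(0)$, and $y=x$ on the rest.

On this block the graded piece is $\C^l$, with basic invariant $\prod x_j^2$, and exactly one coordinate of $x$ vanishes. The slice is a line on which the invariant is a multiple of the square of the parameter. So there are exactly two such points $y$. All other orbits of $(\Z/2)^n$ have size divisible by $4$. Hence the Euler characteristic is $2$ modulo $4$.

\emph{Step 4: conclusion.} If $e=2l$, then $d_0$ and $d_l$ are not both odd. By Lemma \ref{lem-comp}, $\gamma_1$ then acts without fixed points on the pairs $(\cO,\cE)$ in $\cO_{\delta,i}$. It preserves $(\mathrm c,\chi)$, hence $P$, so $c_i\ge2$.

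Thus $c_i\ge e/l$ in all cases. Since $\sum c_i=e$, equality holds for each $i$. By \eqref{eq-squares} and Lemma \ref{lem-sign},
\[
R(T_0)=\prod_{i=1}^l\big(T_0-(-1)^{l-i+\delta_i}\big).\qedhere
\]
\end{proof}

\section{Character sheaves}\label{s-cs}

Let $G=Spin(V)$, with $\theta$ of type I, II or III. We use the decomposition of \S\ref{ss-data}, with $r$ thin blocks and $k$ hyperbolic blocks. Outside type I we have $r=0$, and the algebras $\cH_0$ below are $\C$.

\begin{theorem}\label{thm-gen}
Consider the tuples $(r,k,B_0,\rho,\sigma)$ in which
\begin{itemize}
\item $\Vn$ has dimension vector $d-(r+2km'/m)\mathbf 1$;
\item $B_0$ is a genuine bi-orbital sheaf on $\mathfrak{so}(\Vn)_1$, up to the action of $O(\Vn)^\theta$;
\item $\rho\in\Irr\cH_r^{a(B_0),\,l-a(B_0)}$ and $\sigma\in\cP_2(k)$.
\end{itemize}
Each tuple gives exactly $\eta(V)$ genuine character sheaves, and each genuine character sheaf arises from exactly one tuple. The sheaf is cuspidal if and only if $k=0$ and $B_0$ is cuspidal.
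\end{theorem}

The local system on $\fa^\circ$ is built as follows. In the thin coordinates $a_1,\dots,a_r$ it is $\rho$, tensored with the square root of
\[
\Upsilon=\prod_{i<j}(a_i^l+a_j^l).
\]
In the hyperbolic coordinates it is the simple module $\sigma$ of $\big(\C[t]/(t^2-1)^{m'/2}\big)^{\otimes k}\rtimes S_k$. The $\eta(V)$ sheaves differ by the finite choices listed in \S\ref{ss-count}.

When $\epsilon$ acts trivially, the answer is simplest for the group $O(V)^\theta$. Every non-genuine character sheaf for $K$ is a summand of the restriction of one for $O(V)^\theta$. In type I, (C1), (C3), \cite{L1} and \S\ref{ss-dist} show that a cuspidal support of $B_0$ has the following segments on $V^{\mathrm c}$. There are lengths $1,3,\dots,2p-1$ with centre $0$ and lengths $1,3,\dots,2q-1$ with centre $l$, where $p+q\le l$.

\begin{theorem}\label{thm-triv}
The $O(V)^\theta$-equivariant character sheaves on $\mathfrak{so}(V)_1$ are in bijection with the tuples $(r_1,r_2,k,B_0,\rho_1,\rho_2,\sigma)$ in which
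\begin{itemize}
\item $\Vn$ has dimension vector $d-(r_1+r_2+2k)\mathbf 1$, with $r_1=r_2=0$ outside type I;
\item $B_0$ is an $O(\Vn)^\theta$-equivariant bi-orbital sheaf on $\mathfrak{so}(\Vn)_1$;
\item $\rho_1\in\Irr\cH_{r_1}^{l+p+q,\,l-p-q}$ and $\rho_2\in\Irr\cH_{r_2}^{l+p-q,\,l-p+q}$;
\item $\sigma\in\cP(k)$ if $m$ is even, and $\sigma\in\cP_2(k)$ if $m$ is odd.
\end{itemize}
\end{theorem}

The cuspidal part of Theorem \ref{thm-triv} is due to Vilonen and Xue \cite{VX2,VX3}, and we use its rank one case in the proof.

\section{Proofs of the theorems on spin groups}\label{s-proof}

We use one standard fact on normal crossings. Let $\cL$ be a local system on $(\C^*)^n$ with monodromies $M_1,\dots,M_n$. The vanishing cycles of $\IC(\cL)$ at the origin are the image of $\prod(M_i-1)$. Hence
\begin{equation}\label{eq-toric}
\begin{gathered}
\text{the Fourier transform of $\IC(\cL)$ is supported on the coordinate}\\
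\text{hyperplanes if and only if }\textstyle\prod_i(M_i-1)=0 .
\end{gathered}
\end{equation}
The hyperplanes in $\fa$ are given by the vanishing of a coordinate, or by the equality of two coordinates up to an $m'$-th root of unity. By Proposition \ref{prop-codim} we may treat them one at a time.

\subsection{Hyperbolic blocks}\label{ss-hyp}
We apply Proposition \ref{prop-ind} to the Levi subgroup $L$ of \S\ref{ss-data}. A hyperplane relating a hyperbolic block to another block is not a hyperplane for $L$. So the monodromy around it is trivial.

For a coordinate hyperplane we have $e=m'$ and $e_1=m$, and $R_1$ is the polynomial for $GL(X)$. Suppose first that $X$ has dimension vector $\mathbf 1$. Then $\mathfrak{gl}(X)_1=\C^m$. A basic loop in $GL(X_i)$ lifts to a path from $1$ to $\epsilon$. So consecutive monodromies differ by the scalar through which $\epsilon$ acts. By \eqref{eq-toric}, after rescaling, $R_1=(T^2-1)^{m/2}$ in the genuine case and $R_1=(T-1)^m$ otherwise.

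Suppose next that $m$ is odd and $X$ has dimension vector $2\cdot\mathbf 1$. Define $\mu$ as in Section \ref{s-near}, using a lift $z$ of $g|_X$ and rotation by $e^{2\pi\ii/m}$. On a genuine local system on a nilpotent orbit we have $\mu=\pm1$, since the component group is $\{1,\epsilon\}$. So $\mu=\mu^m$, which is the action of $z^{-m}\exp(\pi\ii h)$. All segments are even, so $\exp(\pi\ii h)$ is the lift of $-1\in SL(X)$, whatever the orbit. By Fourier transform, $\mu$ is the same scalar on all genuine character sheaves. So $R_1=(T-1)^m$ after rescaling.

Proposition \ref{prop-ind} now gives $R_H=(T^2-1)^{m'/2}$ in all cases, except that $R_H=(T-1)^m$ when $m$ is even and $\epsilon$ acts trivially.

The hyperbolic blocks contribute a factor $G(m',1,k)$ to the stabiliser of the datum; in type I we include the choice of lines in the datum. In the genuine case this factor is represented by elements of parity zero. Such elements on different blocks commute. The permutations of the $X_j$ lie in $SL(\bigoplus X_j)$, because $\dim X_j$ is even, so they lift to $K$. Therefore the central extension splits over this factor, and the factor commutes with the rest. For $O(V)^\theta$ this is immediate.

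The hyperbolic part of the algebra is thus $(\C[T]/(R_H))^{\otimes k}\rtimes S_k$. Its simple modules are indexed by $\cP_2(k)$ if $R_H$ has two distinct roots, and by $\cP(k)$ if it has one.

\subsection{Thin blocks}\label{ss-thin}
Identify the $r$ thin blocks with $V^{(1)}\otimes\C^r$. The group $SO(r)$ lifts to $K$, because $\dim V^{(1)}$ is even. Let $\psi$ be the genuine character of the abelian group $\langle\epsilon,\gamma_i\gamma_j\rangle$ that is trivial on the diagonal matrices of $SO(r)$. Conjugation by $g_j$ changes the sign of $\gamma_j$. So every genuine character of this group is $\widehat K$-conjugate to $\psi$.

Consider the hyperplane $a_i=e^{2\pi\ii n/m}a_j$. Its centraliser has a factor $(SO(U),S^2_0U)=(\C^*,\C^2)$, where $\C^*$ acts with weights $\pm2$. The lift of $-1\in SO(U)$ acts through $\psi$ by $(-1)^n$. So the monodromies around the two axes are $T$ and $(-1)^nT$. By \eqref{eq-toric}, the relation for even $n$ is $(T-1)^2=0$. For odd $n$ it is $T^2=1$, which says that the full monodromy $-T^2$ around the hyperplane is $-1$.

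After tensoring with $\Upsilon^{1/2}$, the local system therefore extends across the hyperplanes with odd $n$. The remaining hyperplanes are the coordinate ones and the reflecting hyperplanes of $G(l,1,r)$. The quotient of their complement by $G(l,1,r)$ has fundamental group the braid group of type $B_r$. We obtain operators $T_0,\dots,T_{r-1}$ satisfying its relations up to scalars. Here $T_0$ satisfies Proposition \ref{prop-one}, and $(T_i-1)^2=0$ for $i\ge1$.

All the scalars are $1$. For the relation of length four, this holds because $z_1$ and $z_2$ commute and act trivially on $B$. Any other relation makes some $T_i$ with $i\ge1$ conjugate to a scalar multiple of some $T_j$ with $j\ge1$. Both are unipotent on a nonzero module, so the scalar is $1$. Thus these operators define an $\cH_r^{a(B_0),l-a(B_0)}$-module.

\subsection{Proof of Theorem \ref{thm-gen}}\label{ss-count}
It remains to count the finite choices. Let $K^\flat\subset K_M$ be generated by $K(\Vn)$, the $\gamma_i\gamma_j$, and the identity component of $K_M$. It is normal in $N_M$. We apply Clifford theory to $K^\flat$ in place of $K_M$.

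A simple $K^\flat$-constituent of $B$ consists of $B_0$, a character conjugate to $\psi$, and the sheaves on the hyperbolic blocks. Its $\widehat K$-class, together with $M$, is determined by $r$, $k$ and the $O(\Vn)^\theta$-orbit of $B_0$. By Lemma \ref{lem-comp}, the stabiliser of $B_0$ has parities $\Sigma=\Sigma(\Vn)$.

If $r=0$, the $\widehat K$-class splits into $|\Gamma:\Sigma|=\eta(V)$ classes under $K$, and \S\ref{ss-hyp} finishes the count.

Let $r>0$ and put $\tau=g_1\cdots g_r$. The stabiliser of $\psi$ on the thin blocks is generated, modulo $K^\flat$, by $G(l,1,r)$, $\gamma_1$ and $\tau$. So the number of $K$-classes is the index of $\Sigma+\langle(1,1),(0,r)\rangle$ in $\Gamma=(\Z/2)^2$. Apart from the hyperbolic factor, the stabiliser in $N_M/K^\flat$ is an extension of
\[
\Omega=\{(\alpha,\beta)\in(\Z/2)^2\mid\alpha(1,1)+\beta(0,r)\in\Sigma\}
\]
by $G(l,1,r)$. The element $(\alpha,\beta)$ is represented by $\gamma_1^\alpha\tau^\beta y$, with $y\in\widehat K(\Vn)$ of the matching parity. For $y$ we use the products $\omega_c$ of the elements $x_s$ with centre $c$ from Lemma \ref{lem-comp}. When such a product has an odd number of factors it centralises the component group, so it can be taken to act trivially on the fibre of $B_0$.

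Lift $\tau$ to the path that rotates all thin coordinates by $e^{2\pi\ii/m}$. The resulting elements of the equivariant fundamental group are central. Their operators commute with $T_0$, because $z_1$ commutes with the representatives. They commute with the other $T_i$ by unipotence. So the extensions of a simple module $\rho$ correspond to the irreducible projective representations of $\Omega$ with the given cocycle.

The group $\Omega$ has order $4$ only when $\Sigma=\Gamma$. Its generators are then $\gamma_1\omega_0\omega_l$ and $\tau\omega_l^r$, whose commutator is $\epsilon^{r+1}$. Since $\Vn$ has dimensions $d_0-r$ and $d_l-r$ modulo $2$ in the self-dual degrees, we get the following table.
\[
\begin{array}{c|c|c|c|c}
d_0,d_l& r&|\Omega|&\text{$K$-classes}&\text{extensions of }\rho\\\hline
\text{both odd}&\text{even}&4&1&1\\
\text{both odd}&\text{odd}&1&1&1\\
\text{one odd}&\text{any}&2&1&2\\
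\text{both even}&\text{even}&2&2&2\\
\text{both even}&\text{odd}&4&1&4
\end{array}
\]
In every row the product of the last two entries is $\eta(V)$. With Lemma \ref{lem-form} and Proposition \ref{prop-codim}, this proves the classification.

A hyperbolic block makes $B$ non-cuspidal in types I and II, and makes $\fz_0\ne0$ in type III. A thin block contributes nothing to $\fz_0$. The statement on cuspidality therefore follows from (C1). \qed

\subsection{Proof of Theorem \ref{thm-cusp}}
By Theorem \ref{thm-gen} we need $k=0$ and $B_0$ cuspidal. Removing thin blocks does not change $\delta$, and each one lowers $r(V)$ by $1$. So Lemma \ref{lem-bi} forces \eqref{eq-dom} and $r=r(V)\ge0$. Conversely, under these conditions $\cO_\delta$ has dimension vector $d-r\mathbf 1$. It carries a single $O(\Vn)^\theta$-orbit of genuine cuspidal sheaves $B_0$, and $a(B_0)=a(V)$.

By \cite{AM}, the series $\sum_r|\Irr\cH_r^{a,l-a}|\,x^r$ is the principally specialised character of the irreducible $\widehat{\mathfrak{sl}}_2$-module of highest weight $a\Lambda_0+(l-a)\Lambda_1$. The Weyl--Kac formula gives the stated product. \qed

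\subsection{Proof of Theorem \ref{thm-triv}}
For $O(V)^\theta$, the groups $K_M$ and $N_M$ are products of the group for $\Vn$ and wreath products for the blocks, so there is no cocycle. A datum consists of $B_0$, the unique bi-orbital sheaf on each hyperbolic block, and a character of $O(1)$ on each thin block. If the two characters occur $r_1$ and $r_2$ times, then
\[
W_B=G(m,1,r_1)\times G(m,1,r_2)\times G(m',1,k).
\]
The last factor was treated in \S\ref{ss-hyp}.

As in \S\ref{ss-thin}, a hyperplane relating two thin blocks with equal characters gives $(T-1)^2=0$. One relating unequal characters has monodromy $-1$. We remove these monodromies by tensoring with the square root of $\prod(a_i^m-a_j^m)$, the product being over the pairs with unequal characters.

For a coordinate hyperplane, Proposition \ref{prop-ind} reduces the relation to the case where $B_0$ is cuspidal. There the rank one computation of \cite{VX2,VX3} gives, for the two characters of $O(1)$ and suitably scaled generators,
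\[
(T-1)^{l+p+q}(T+1)^{l-p-q}=0\quad\text{and}\quad(T-1)^{l+p-q}(T+1)^{l-p+q}=0 .
\]
The theorem now follows from Theorem \ref{thm-general}. \qed

\end{document}
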